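\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{Definition}[subsection]{\bf Definition}
\newtheorem{Remark}[subsection]{\bf Remark}
\numberwithin{equation}{subsection}

\renewcommand{\H}{\mathrm H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\intr}{int}

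\begin{document}

\title[Curves over Higher Local Fields]
{Structure of Tame Division Algebras on a Curve over a Higher Local Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the function field of a curve over a henselian-valued field with finite
residue field of characteristic $p$. We prove that every $F$-division algebra of prime
period $\ell\neq p$ is a tensor product of cyclic algebras of degree $\ell$.

When the value group is $\Z^d$, we also show that the tame cyclic length of $F$ is exactly $d+1$,
for every period and with no hypothesis on roots of unity, and we bound symbol length
and index in higher cohomological degrees.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Hasse \cite{Has31} and Brauer-Hasse-Noether \cite{BHN32}, and its
function field analogue, a division algebra over a local or global field has equal period
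and index, and is cyclic. Over fields of higher dimension these two statements turn into two problems.
The first is to bound the index in terms of the period. The second is to find how many
cyclic algebras are needed to express a Brauer class, and to decide when a
division algebra is itself a tensor product of cyclic algebras. The second problem is the finer one.
The index of an $\ell$-primary class may be computed after any extension of degree prime to $\ell$,
whereas cyclic factors have to be found over the field itself.

In \cite{Bru22} Brussel treats both problems for the tame Brauer group of a henselian-valued
field $K$ with finite residue field and value group $\Z^d$. This is the higher dimensional form of
Hasse's local theorem. The matching form of the global theorem concerns the function field $F$
of a curve over $K$. For $d=0$ this is a global function field, and the case $d=1$ includes the
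function fields of $p$-adic curves.

In this paper we take up the second problem for these fields, for all $d$.
Let $K$ be henselian with finite residue field of characteristic $p$ and value group $\Gamma$,
and let $F/K$ be a function field in one variable.

\begin{TheoremA}
Every $F$-division algebra of prime period $\ell\neq p$ is a tensor product of cyclic algebras
of degree $\ell$.
\end{TheoremA}

Now suppose $d=\dim_\Q\Gamma\otimes\Q$ is finite, and let $n$ be prime to $p$.

\begin{TheoremB}
For every finite subset of ${}_n\!\Br(F)$ there exist $f_0,\dots,f_d\in F^\times$ such that
each class in the subset has the form
\[(\chi_0,f_0)+\cdots+(\chi_d,f_d),\qquad \chi_i\in\H^1(F,\Z/n).\]
If $\Gamma\simeq\Z^d$ then ${}_n\!\Br(F)$ contains a class of index $n^{d+1}$,
so for $n>1$ its cyclic length is exactly $d+1$.
\end{TheoremB}

\begin{TheoremC}
Suppose $-1\in K^{\times n}$, as is the case when $n$ is odd, and let $2\leq q\leq d+2$.
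Every class in $\H^q(F,\mu_n^{\otimes(q-1)})$ is a sum of $\binom{d+1}{q-1}$ classes
$\chi\cup(b_1)\cup\cdots\cup(b_{q-1})$, and every finite set of classes is split by an
\'etale $F$-algebra of degree $n^{d+3-q}$.
\end{TheoremC}

For example, over $F=\F_5((t_1))((t_2))((t_3))(x)$ every division algebra with an involution
of the first kind is a tensor product of at most four quaternion algebras.
Every division algebra of period $7$ is a tensor product of at most four cyclic algebras of degree $7$,
although $\mu_7\not\subset F$. Over general fields there are indecomposable algebras of prime period
and larger degree \cite{ART79}, \cite{Tig87}. The period in Theorem~A has to be prime,
since there are indecomposable algebras of period $\ell^2$ and index $\ell^3$ already for
$d=1$ \cite{BMT11}.

We prove nothing about $p$-primary classes in mixed characteristic. The method also needs a henselian base,
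and does not reach surfaces over finite fields or curves over number fields.

For $p$-adic curves the bound $n^2$ on the index is due to Saltman \cite{Sal97}. In that case Theorem~A was proved by
Saltman \cite{Sal07}, Suresh \cite{Sur10}, and Brussel-Tengan \cite{BT14}, and the cyclic length
was computed by Brussel-McKinnie-Tengan \cite{BMT16}.
For higher local fields the bound $n^{d+1}$ on the index of one class is due to
Harbater-Hartmann-Krashen \cite{HHK09} and Lieblich \cite{Lie11}.
The bounds on cyclic length that we know of for $d\geq2$ either depend on $n$
(\cite{Mat16}, or \cite{Gos19} combined with \cite{Kra16}), or more than double with each increase in $d$ and assume a
Grunwald-Wang property of the residual curves (\cite{BMT16}).
In \cite[Section 2]{HHK23} Harbater, Hartmann, and Krashen ask whether a finite set of mod-$\ell$ classes of degree $q$
has index dividing $\ell^{\dim(F)-q+1}$, for a class of fields that includes curves over higher local fields.
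Here $\dim(F)=d+2$, so Theorem~C gives a positive answer for these curves at all odd $\ell\neq p$.

We do not construct splitting fields on a regular model. Instead we regard an expression for a class
as a solution of an equation, and glue local solutions on the Berkovich curve of $F$.
The curve can be cut into pieces at points whose henselizations are fields of the kind
studied in \cite{Bru22}. There the skew-symmetric description of the Brauer group shows that
any two solutions are joined by a chain of rational curves, and this lets us match the solutions on adjacent pieces.
Patching on Berkovich curves was applied to local-global principles by Mehmeti \cite{Meh19}, and used with
valuations of higher rank by Becher-Daans-Mehmeti \cite{BDM25}. The idea that $R$-equivalence governs
patching obstructions appears in \cite{CHHKPS20}.

After fixing notation we prove the gluing theorem, Theorem~\ref{hasse}, and then the two chain lemmas that
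make it applicable. Theorem~A is proved in Section~\ref{prime}.
We construct the elements $f_0,\dots,f_d$ in Section~\ref{slots}, and deduce Theorems B and C in Section~\ref{length}.

\section{Preliminaries}

\subsection{\bf Cyclic Classes}
Let $E$ be a field and let $n$ be invertible in $E$. We identify $\H^1(E,\mu_n)$ with
$E^\times\!/n=E^\times/E^{\times n}$, and for $\chi\in\H^1(E,\Z/n)$ we write
$(\chi,b)=\chi\cup(b)\in{}_n\!\Br(E)$. These are the {\it cyclic classes}.
The classes split by the cyclic extension $E(\chi)$ are exactly the $(\chi,b)$.
If $\mu_n\subset E$ we fix an isomorphism $\mu_n\simeq\Z/n$, omit the coefficients, and write $(a,b)=(a)\cup(b)$.
Then $(a,1-a)=0$ and $(a,a)=(-1,a)$.
We use freely the norm residue isomorphism $\mathrm K_q^{\mathrm M}(E)/n\simeq\H^q(E,\mu_n^{\otimes q})$
of Merkurjev-Suslin, Rost, and Voevodsky \cite{Voe11}.

\subsection{\bf Henselian Fields}\label{hens}
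Let $E$ be henselian with residue field $\kappa$ and value group $\Delta$ of finite rational rank,
and let $n$ be a power of a prime $\ell$ invertible in $\kappa$.
Then $\Delta/n$ is a free $\Z/n$-module, of rank at most the rational rank of $\Delta$.
Choose $t_1,t_2,\ldots\in E^\times$ whose values form a basis.
Classes inflated from $\kappa$ are called {\it unramified}.
\begin{enumerate}[\rm(a)]
\item
If $\mu_n\subset E$, then $\H^*(E)$ is a free $\H^*(\kappa)$-module on the products
$(t_{j_1})\cup\cdots\cup(t_{j_i})$ with $j_1<\cdots<j_i$, by \cite{Wad83}.
\item
If $n=\ell$ and $\mu_\ell\not\subset E$, then every character of order $\ell$ is unramified, and each class in
${}_\ell\!\Br(E)$ is uniquely $\beta+\sum_j(\psi_j,t_j)$ with $\beta$ unramified.
This follows from (a) for $E(\mu_\ell)$ by taking Galois invariants.
\item
Suppose $\alpha=\beta+\sum_{j=1}^a(\psi_j,t_j)+\sum_{j=1}^b(t_{a+2j-1},t_{a+2j})$, where $\beta$ and the $\psi_j$ are
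unramified, $\kappa'=\kappa(\psi_1,\dots,\psi_a)$ has degree $n^a$, and $b=0$ unless $\mu_n\subset E$. Then
$\ind(\alpha)=n^{a+b}\ind(\beta_{\kappa'})$, by \cite[Theorem 5.15]{JW90} and \cite[Theorem 1]{Mor89}.
\end{enumerate}

The following consequence of class field theory is well known; compare \cite{Tig87}.

\begin{Lemma}\label{global}
Let $E$ be a global function field, $\theta_1,\dots,\theta_m\in\H^1(E,\Z/n)$, and $\beta\in\Br(E)$.
If $\beta$ has the form $\sum_i(\theta_i,b_i)$ over every completion of $E$, then it has this form over $E$.
\end{Lemma}

\begin{proof}
The statement depends only on the group generated by the $\theta_i$, so we may assume that this group
is the direct sum of the $\langle\theta_i\rangle$. Let $n_i$ be the order of $\theta_i$.
At each place $P$ write $\beta_P=\sum_i\beta_{i,P}$ with $\beta_{i,P}$ split by $\theta_i$,
taking all terms zero when $\beta_P=0$. Then $\sigma_i=\sum_P\inv_P(\beta_{i,P})$ lies in $\frac1{n_i}\Z/\Z$,
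and $\sum_i\sigma_i=0$.
By Chebotarev's theorem there is a place $P_0$ with $\beta_{P_0}=0$ at which each $\theta_i$ has order $n_i$.
Redefine $\beta_{i,P_0}$ to have invariant $-\sigma_i$. Now for each $i$ the $\beta_{i,P}$ come from a class
$\beta_i\in\Br(E)$ that is split by $E(\theta_i)$, and $\beta=\sum_i\beta_i$.
\end{proof}

\subsection{\bf Equations and Paths}\label{paths}
Let $M$ be a finite product of copies of $\Z/n$ and $\mu_n$. An {\it equation} over $E$ is a relation
$\Phi(c)=\xi$ in an unknown $c\in\H^1(-,M)$. Here $\xi\in\H^q(E,\mu_n^{\otimes(q-1)})$ with $q\geq2$, and
$\Phi(c)$ is a sum of cup products of components of $c$ and fixed classes over $E$.

A {\it path} over $E$ is a class $\gamma\in\H^1(E(s),M)$ that is unramified at $s=0$ and $s=\infty$.
It has a value $\gamma(h)\in\H^1(E,M)$ at all but finitely many $h\in\PP^1(E)$, and it {\it joins}
$\gamma(0)$ and $\gamma(\infty)$. For example, $1+s^nb$ joins $1$ and $b$ in $E^\times\!/n$.
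If $E$ is henselian then $h\mapsto\gamma(h)$ is locally constant, by the implicit function theorem.
We say the solutions of an equation over $E$ are {\it connected} if any two are joined by a finite chain of paths,
each of which is a solution over $E(s)$.

\section{Standard Setup}

\subsection{}\label{setup}
From now on,
\begin{enumerate}[\quad$\circ$]
\item $K=(K,v)$ is a henselian-valued field with finite residue field of characteristic $p$;
\item the value group $\Gamma$ has finite rational rank $d\geq0$;
\item $F/K$ is finitely generated of transcendence degree one, with normal projective model $C$;
\item $\cV$ is the set of valuations of $F$ that extend $v$;
\item $n$ is prime to $p$, and $\ell\neq p$ is a prime.
\end{enumerate}
We give $\cV$ the constructible topology, generated by the sets $\{w:w(h)\geq0\}$ and their complements.
It is compact.

For the rest of this section and the next assume $d>0$. Then $v$ has a unique coarsening of rank one.
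It is henselian, and we write it as an absolute value $|\cdot|$. Its residue field $K_1$ is again a field as in
\eqref{setup}, with rational rank $d_1<d$. Our main results will be proved by induction on $d$.

\subsection{\bf The Analytic Curve}\label{curve}
Let $X$ be the Berkovich analytification of $C$ over the completion $\widehat K$.
Its points are the closed points of $C$ and the absolute values on $F$ that extend $|\cdot|$.
It is compact Hausdorff, and its topology is the coarsest for which the functions $x\mapsto|h|_x\in[0,\infty]$,
$h\in F$, are continuous.
Let $F_x$ be the henselization of $F$ at $x$, where for a closed point we use its discrete valuation.
Let $\kappa_x$ and $\Delta_x$ be the residue field and the value group of $F_x$.

Fix $\varpi\in K$ with $0<|\varpi|<1$. Each $w\in\cV$ refines a unique $x=\pi(w)\in X$.
Indeed, the valuation ring $\mathcal O_w[1/\varpi]$ contains $K$, so either it is the local ring of a closed point $x$,
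or it is $F$, and then $x$ is the rank one coarsening of $w$.
The inverse image of $\{|h|<\rho\}$ is the union of the sets $\{w:w(h^b)\geq w(\varpi^a)\}$ with $b>0$ and $|\varpi|^{a/b}<\rho$.
So $\pi:\cV\to X$ is continuous, hence closed.

Call $x$ a {\it vertex} if it is not a closed point and $\kappa_x/K_1$ is transcendental.
Then $x$ extends a Gauss valuation on some $K(h)\subset F$.
Thus $\kappa_x/K_1$ is a function field in one variable, $\Delta_x$ has rational rank $d-d_1$, and $\pi^{-1}(x)$
is the set $\cV$ attached to $\kappa_x/K_1$.
If $x$ is not a vertex, then $\kappa_x$ is algebraic over $K$ or $K_1$, and $\pi^{-1}(x)$ is a single valuation $w_x$.
This valuation is henselian on $F_x$, its residue field is algebraic over $\F_p$, and its value group has rational rank at most $d+1$.

Call $\rho>0$ {\it generic} if no positive power of $\rho$ lies in $|K^\times|$. All but countably many $\rho$ are generic.
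Call $x$ an {\it edge point} if some $|h|_x$ is generic.
Only one absolute value on $K(h)$ has $|h|$ equal to a given generic $\rho$, and its residue field is $K_1$.
Hence $\{x:|h|_x=\rho\}$ is finite, and if $x$ is an edge point then
$(F_x,w_x)$ has {\it finite} residue field.

A {\it tile} is a compact subset of $X$ whose boundary is a finite set of edge points.
Finite intersections of sets $\{|h|\leq\rho\}$ with $\rho$ generic are tiles, so every point has a neighborhood basis of tiles.
If $Z_1$ and $Z_2$ are tiles, so are $Z_1\cup Z_2$ and $Z_2-\intr Z_1$, and the latter meets $Z_1$ in a finite set of edge points.

\subsection{\bf Cohomology}\label{coh}
Let $M$ be a finite product of modules $\mu_n^{\otimes i}$. For compact $Z\subset X$ put
\[\H^q(Z,M)=\varinjlim\H^q_{\text{\rm\'et}}(W-S,M),\]
where $W$ runs over the open neighborhoods of $Z$, and $S$ over the finite sets of closed points of $C$.
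We need four facts.
\begin{enumerate}[\rm(a)]
\item
$\H^q(X,M)=\H^q(F,M)$. Since $K$ and $\widehat K$ have the same absolute Galois group, an open subscheme of $C$
has the same cohomology over both fields, and we apply the comparison theorem \cite[\S7.5]{Ber93}.
\item
$\H^q(\{x\},M)=\H^q(F_x,M)$. If $x$ is not a closed point this is \cite[Proposition 4.2.4]{Ber93}, since $F_x$ and its
completion have the same Galois group. For a closed point apply that proposition to $Rj_*M$, where $j:C-\{x\}\to C$.
The formation of $Rj_*M$ commutes with extension of the base field, and with analytification by \cite[\S7.5]{Ber93}.
\item
There is a Mayer-Vietoris sequence for any two compact sets $Z_1,Z_2$. It is the limit of the sequences
for open $W_i\supset Z_i$, since the sets $W_1\cap W_2$ are cofinal among the neighborhoods of $Z_1\cap Z_2$.
\item
Let $F'\subset F_x$ be finite over $F$. The map to $X$ from the analytic curve of $F'$ is \'etale with trivial
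completed residue extension at the point defined by this inclusion. By \cite[Theorem 3.4.1]{Ber93} it has a section over
an open neighborhood $W$ of $x$. We call $(F',W)$ a {\it chart at $x$}.
It gives embeddings $F'\to F_y$ for $y\in W$, and compatible maps $\H^q(F',M)\to\H^q(Z,M)$ for compact $Z\subset W$.
\end{enumerate}
We write $c_y\in\H^q(F_y,M)$ for the {\it germ} at $y$ of a class $c$ on $Z$ or over $F'$.

\section{Gluing}

Assume \eqref{setup}, with $d>0$, and let $M$ be as in \eqref{paths}.

\begin{Definition}
Suppose given a subset $\cP_x\subset\H^1(F_x,M)$ for each $x\in X$. A path $\gamma$ over $F_x$ is
{\it admissible} if it is defined over a chart $(F',W)$ at $x$ in such a way that, for all but finitely many $h\in F$,
we have $\gamma(h)_y\in\cP_y$ for every $y\in W$.
\end{Definition}

\begin{Proposition}\label{glue}
Suppose that
\begin{enumerate}[\rm(a)]
\item for every $x\in X$, some element of $\cP_x$ is admissible as a constant path;
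\item for every edge point $x$, any two elements of $\cP_x$ are joined by a finite chain of admissible paths.
\end{enumerate}
Then there exists $c\in\H^1(F,M)$ with $c_x\in\cP_x$ for all $x\in X$.
\end{Proposition}

\begin{proof}
Call $c\in\H^1(Z,M)$ {\it good} if $c_y\in\cP_y$ for all $y\in Z$.
Let $c$ be good on a compact set $Z$, and let $x\in Z$ be an edge point.
We claim that $c$ can be altered within an arbitrarily small neighborhood of $x$ so that it remains good and
has any prescribed germ in $\cP_x$.

By (b) we may assume that the prescribed germ is $\gamma(\infty)$, for an admissible path $\gamma$ with $\gamma(0)=c_x$.
Let $(F',W)$ be its chart. Choose a tile $N\subset W$ that is a neighborhood of $x$, so small that
$\gamma(0)$ and $c$ have the same germs on $N\cap Z$. The points of $\partial N\cup\{x\}$ are finitely many inequivalent absolute values on $F$.
By weak approximation there are infinitely many $h\in F$ that are as large as we like at $x$, and as small as we like on $\partial N$.
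For suitable $h$ the class $\gamma(h)$ is therefore good on $N\cap Z$, has germ $\gamma(\infty)$ at $x$, and agrees with $c$ on $\partial N\cap Z$.
By Mayer-Vietoris it glues with the restriction of $c$ to $Z-\intr N$. This proves the claim.

By (a) and compactness, $X$ is a finite union of tiles that carry good classes. If $Z_1$ and $Z_2$ are two such tiles,
replace $Z_2$ by $Z_2-\intr Z_1$, so that $Z_1\cap Z_2$ is a finite set of edge points.
By the claim we can make the two good classes agree on this set, and then they glue to a good class on the tile $Z_1\cup Z_2$.
By induction there is a good class in $\H^1(X,M)=\H^1(F,M)$.
\end{proof}

\begin{Theorem}\label{hasse}
Assume \eqref{setup}, with $d>0$. Suppose an equation $\Phi(c)=\xi$ over $F$ has a solution over $F_x$ for every $x\in X$,
and that its solutions over $F_x$ are connected for every edge point $x$. Then it has a solution over $F$.
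\end{Theorem}

\begin{proof}
Let $\cP_x$ be the set of solutions over $F_x$. A path that is a solution over $F_x(s)$ descends to a solution
on a dense open subset of $\PP^1_{F'}$ for some chart $(F',W)$, so it is admissible.
Proposition~\ref{glue} gives $c\in\H^1(F,M)$ such that all germs of
$\delta=\Phi(c)-\xi\in\H^q(F,\mu_n^{\otimes(q-1)})$ vanish.

It remains to show that $\delta=0$; for complete discretely valued $K$ compare \cite{HHK14}.
We can cover $X$ by finitely many tiles on which $\delta$ vanishes. As above, it suffices to show that if $\delta$ vanishes on
tiles $Z_1$ and $Z_2$ that meet in a finite set $T$ of edge points, then it vanishes on $Z_1\cup Z_2$. The map
\[\H^{q-1}(F,\mu_n^{\otimes(q-1)})\longrightarrow\prod_{x\in T}\H^{q-1}(F_x,\mu_n^{\otimes(q-1)})\]
is surjective by weak approximation, since each factor is generated by symbols. It factors through the cohomology of $Z_1$,
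so the Mayer-Vietoris coboundary into $\H^q(Z_1\cup Z_2,\mu_n^{\otimes(q-1)})$ is zero. The assertion follows.
\end{proof}

\section{Chain Lemmas over a Higher Local Field}

In this section $E$ is henselian, with finite residue field $k$ of characteristic $p$,
and value group of finite rational rank. The results will be applied to $E=F_x$ for an edge point $x$.

\begin{Lemma}\label{chain}
Let $\theta_1,\dots,\theta_m\in\H^1(E,\Z/\ell)$, $\alpha\in{}_\ell\!\Br(E)$, and $r\geq0$. The solutions over $E$ of
\begin{equation}\label{main}
\sum_{i=1}^m(\theta_i,b_i)+\sum_{i=m+1}^{m+r}(\chi_i,b_i)=\alpha,
\end{equation}
in the unknowns $\chi_i\in\H^1(E,\Z/\ell)$ and $b_i\in E^\times\!/\ell$, are connected.
\end{Lemma}

\begin{proof}
After a linear change of the $\theta_i$, and the dual change of $b_1,\dots,b_m$, the nonzero $\theta_i$ are independent.
If $\theta_i=0$ then $b_i$ is unconstrained, and can be joined to $1$.
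So we assume that $\theta_1,\dots,\theta_m$ are independent, and that $m+r\geq1$.

\smallskip
\noindent{\bf I.} Suppose $\mu_\ell\subset E$.
A solution is a tuple $P=(a_i,b_i)_i$ in $E^\times\!/\ell$, with $a_i=\theta_i$ for $i\leq m$.
Let $U=\F_\ell^{2(m+r)}$, with vectors $e=(e_i,e_i')_i$ and the symplectic form
$\langle u,e\rangle=\sum_i(u_ie_i'-u_i'e_i)$. Let $N$ be the isotropic subspace of vectors whose only nonzero coordinates
are among $e_1',\dots,e_m'$. Then $N^\perp$ is defined by $e_1=\cdots=e_m=0$. Put
\[x(P,e)=\prod_i(-1)^{e_ie_i'}a_i^{e_i'}b_i^{-e_i},\qquad Py^e=(a_iy^{e_i},\,b_iy^{e_i'})_i\quad(y\in E^\times).\]
Replacing $P$ by $Py^e$ adds $(x(P,e),y)$ to $\sum_i(a_i,b_i)$.
So for $e\in N^\perp$, the tuple $Py^e$ is a solution if and only if $y$ is the norm of an element $\omega$ of
$E[T]/(T^\ell-x(P,e))$. In that case $P\,\mathrm N(1+s\omega)^e$ is a path of solutions joining $P$ and $Py^e$.
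We call such a change a {\it move}, and show that any two solutions differ by a sequence of moves.

Let $\widetilde E=E((z_1))\cdots((z_m))$, with the composite valuation. Let $\widetilde P$ be obtained from $P$ by
replacing $b_i$ with $b_iz_i$ for $i\leq m$. Its sum of symbols is $\widetilde\alpha=\alpha+\sum_i(\theta_i,z_i)$, which is independent of $P$.
Let $\Lambda$ be the finite dimensional space of homomorphisms $\widetilde E^\times\to\F_\ell$ that factor through the value group,
and let $\Lambda_0$ be the subspace vanishing on $E^\times$. Applying $\lambda\in\Lambda$ to the entries of $\widetilde P$ defines a linear map
\[\rho_P:\Lambda\longrightarrow U.\]
It restricts to an isomorphism $\Lambda_0\to N$ that is independent of $P$. A move changes it by
\begin{equation}\label{effect}
\rho_{Py^e}(\lambda)=\rho_P(\lambda)+\lambda(y)e.
\end{equation}

For $\lambda\in\Lambda$ the expression $\partial_\lambda(a,b)=(-1)^{\lambda(a)\lambda(b)}a^{\lambda(b)}b^{-\lambda(a)}\in\widetilde E^\times\!/\ell$
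is bimultiplicative. It is trivial when $a+b=1$, for then either $a$ and $b$ are both units, or one of $a$, $b$, $-a/b$ is an $\ell$-th power.
So $\partial_\lambda$ is defined on $\H^2(\widetilde E)$. From the definitions,
\begin{equation}\label{residue}
x(\widetilde P,\rho_P(\lambda))=\partial_\lambda(\widetilde\alpha),\qquad
\lambda(x(\widetilde P,e))=\langle\rho_P(\lambda),e\rangle.
\end{equation}
It follows that the pullback to $\Lambda$ of the form on $U$ is independent of $P$, and that
$\ker\rho_P$ is contained in $R=\{\lambda:\partial_\lambda(\widetilde\alpha)=1\}$.

We first use moves to make $\ker\rho_P=R$. Suppose $\lambda\in R$ and $e=\rho_P(\lambda)\neq0$.
By \eqref{residue}, $x(\widetilde P,e)=1$ and $e$ is orthogonal to the image of $\rho_P$.
So $e\in N^\perp$ and $x(P,e)=1$. As the $\theta_i$ are independent, $e\notin N$, hence $\lambda\notin\ker\rho_P+\Lambda_0$.
By duality there is a $y\in E^\times$ that is killed by $\ker\rho_P$ and has $\lambda(y)=-1$.
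Then $P\mapsto Py^e$ is a move, and by \eqref{effect} it enlarges the kernel.

Now let $P$ and $P'$ be solutions with $\ker\rho_P=\ker\rho_{P'}=R$. Then $\rho_P(\lambda)\mapsto\rho_{P'}(\lambda)$
is an isometry between subspaces of $U$. By Witt's theorem it extends to $g\in\Symp(U)$, and $g$ fixes $N$ pointwise.
Any such $g$ is a product of transvections $\tau_e:u\mapsto u+\langle u,e\rangle e$ with $e\in N^\perp$.
Indeed, these transvections generate $\Symp(N^\perp/N)$. The products $\tau_{e+\nu}\tau_e^{-1}$, with $\nu\in N$, act on $N^\perp$ by
$u\mapsto u+\langle u,e\rangle\nu$, and so account for $\Hom(N^\perp/N,N)$. Finally, the isometries that are trivial on $N^\perp$ correspond to the
symmetric bilinear forms on $U/N^\perp$, and are generated by the $\tau_\nu$.

For $e\in N^\perp$ and $y=-x(P,e)$, the change $P\mapsto Py^e$ is a move.
By \eqref{effect} and \eqref{residue} it replaces $\rho_P$ by $\tau_e\rho_P$.
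So we may assume $\rho_P=\rho_{P'}$. Then $P'=Py^e$, where $y$ generates the group $k^\times\!/\ell$ of order $\ell$.
Since both tuples have $a_i=\theta_i$ for $i\leq m$, we have $e\in N^\perp$, and this is one more move.

\smallskip
\noindent{\bf II.} Suppose $\mu_\ell\not\subset E$.
By (\ref{hens}b), $\H^1(E,\Z/\ell)$ is generated by an unramified character $\chi$, and $b\mapsto(\chi,b)$ is an isomorphism
$E^\times\!/\ell\to{}_\ell\!\Br(E)$. Write $\alpha=(\chi,a)$. A solution is a tuple $(c_i\chi,b_i)_i$ with $\prod_ib_i^{c_i}=a$.
We have $m\leq1$, and if $m=1$ then $c_1$ is fixed and nonzero.

Any character is joined to $0$ by a path, since it is a corestriction from $E(\mu_\ell)$, where this holds by Kummer theory.
So we can change $b_i$ freely when $c_i=0$, and change $c_i$ freely when $b_i=1$ and $i>m$.
Use this to make $c_1\neq0$. For each $i\geq2$, join $b_i$ to $1$, varying $b_1$ along the path so as to preserve $\prod_ib_i^{c_i}$,
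and then make $c_i=0$. Only the pair $(c_1\chi,b_1)$ is left. If $m=1$ it is uniquely determined, and if $a=1$ we can change $c_1$ freely.
It remains to join $(\chi,a)$ to $(c^{-1}\chi,a^c)$, for $a\neq1$ and $c$ prime to $\ell$.

Let $g=T(1+T)^{c-1}$. The class $(\chi,T)\in\Br(k(T))$ has nonzero invariants only at $0$ and $\infty$, where
$k(T)(g^{1/\ell})$ is totally ramified. So this field splits it, and
\begin{equation}\label{cft}
(\chi,T)=(\psi,g)
\end{equation}
for some $\psi\in\H^1(k(T),\Z/\ell)$. (This is clear after adjoining $\mu_\ell$, and then we corestrict.)
The identity holds on $\PP^1_k-D_k$ for a reduced divisor $D_k$ containing $0,-1,\infty$.
Lift $D_k$ to a divisor $D$ that is finite \'etale over the valuation ring $\mathcal O$ of $E$ and contains these three sections.
By purity for smooth pairs and proper base change \cite[XVI.3, XII.5]{SGA4}, the Gysin sequences show that
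$\PP^1_{\mathcal O}-D$ and $\PP^1_k-D_k$ have the same cohomology. So \eqref{cft} lifts to $\mathcal O$, and holds over $E(T)$.

Now substitute $T=s^\ell a$. The left side becomes $\alpha$. The right side becomes a path, since characters of order $\ell$
cannot ramify at $s=0$ or $s=\infty$. Its second entry has ends $a$ and $a^c$, so its first entry has ends $\chi$ and $c^{-1}\chi$.
\end{proof}

For a tuple $f=(f_1,\dots,f_r)$ and $I=\{i_1<\cdots<i_j\}$ write $f_I=(f_{i_1})\cup\cdots\cup(f_{i_j})$.

\begin{Lemma}\label{linear}
Let $n$ be a power of $\ell$ with $\mu_n\subset E$, let $q\geq2$, and suppose $q=2$ or $-1\in E^{\times n}$.
For any $f_1,\dots,f_r\in E^\times$ and $\xi\in\H^q(E)$, the solutions $(c_I)$ over $E$ of
\begin{equation}\label{lin}
\sum_{|I|=q-1}(c_I)\cup f_I=\xi
\end{equation}
are connected.
\end{Lemma}

\begin{proof}
Write $V=\H^1(E)$ additively, and put $R=\Z/n$ and $\epsilon=(-1)\in V$.
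If $n=q=2$ we apply Lemma~\ref{chain}. In all other cases $\epsilon\in\ell V$.
By (\ref{hens}a), $V$ and $\H^q(E)$ are free $R$-modules, and $\H^q(E)/\ell=\bigwedge^q(V/\ell)$.
So for {\it any} basis $v_1,v_2,\dots$ of $V$, the products $v_J$ with $|J|=q$ form a basis of $\H^q(E)$, by Nakayama's lemma.

The $f_i$ define a map $R^r\to V$. By the hypothesis on $q$ it induces a map $\omega\mapsto\omega(f)$ from
$\bigwedge^{q-1}R^r$ to $\H^{q-1}(E)$. The left side of \eqref{lin} is the linear map
\[\Phi:V\otimes\textstyle\bigwedge^{q-1}R^r\longrightarrow\H^q(E),\qquad y\otimes\omega\longmapsto y\cup\omega(f).\]
Call $(\epsilon+z)\otimes\omega$ {\it elementary} if $\omega(f)\in z\cup\H^{q-2}(E)$.
If $z=(b)$, this element is joined to $0$ by the path $(1-s^nb)\otimes\omega$, which is killed by $\Phi$.
So it suffices to show that the elementary elements generate $\ker\Phi$.

Choose bases $e_i$ of $R^r$ and $v_j$ of $V$ that put the map $R^r\to V$ in Smith normal form.
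If $e_i\mapsto0$, then $y\otimes e_I$ is elementary whenever $i\in I$, so we may discard such $e_i$.
Then $e_i\mapsto m_iv_i$, with $m_1\mid m_2\mid\cdots$.
Call the basis vector $v_j\otimes e_I$ {\it reduced} if $j>\max I$. Let $S$ be the submodule generated by the reduced
vectors and the elementary elements.

If $j\in I$ then $(\epsilon+v_j)\otimes e_I$ is elementary, so $v_j\otimes e_I$ lies in $S$ modulo $\ell$.
Suppose $j\notin I$ and $j<i=\max I$. Put $J=I-\{i\}$, and write $m_i=\mu m_j$. Since $e_j+e_i\mapsto m_j(v_j+\mu v_i)$, the element
\[(\epsilon+v_j+\mu v_i)\otimes\big((e_j+e_i)\wedge e_J\big)\]
is elementary. Modulo $\ell$ it is the sum of $\pm v_j\otimes e_I$, two terms of the kind just treated, and a multiple of the reduced vector
$v_i\otimes e_{J\cup\{j\}}$. Thus every basis vector lies in $S$ modulo $\ell$, and $S$ is the whole module.

Modulo elementary elements, an element of $\ker\Phi$ is therefore a combination of reduced vectors.
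These map to multiples of distinct basis vectors of $\H^q(E)$. So each term $v_j\otimes ce_I$ of the combination
has $c\prod_{i\in I}m_i=0$. Then $(ce_I)(f)=0$, and the term is elementary.
\end{proof}

\section{Division Algebras of Prime Period}\label{prime}

The induction requires a relative form of Theorem~A.

\begin{Definition}
A field $E$ of characteristic not $\ell$ has {\it property} $(\mathrm D_\ell)$ if equation \eqref{main} has a solution over $E$
whenever the index of $\alpha$ over $E(\theta_1,\dots,\theta_m)$ divides $\ell^r$.
\end{Definition}

\begin{Lemma}\label{lift}
Let $E$ be henselian as in \eqref{hens}. If $\kappa$ has property $(\mathrm D_\ell)$, then so does $E$.
\end{Lemma}

\begin{proof}
We may replace the $\theta_i$ by a basis of their span that consists of a tuple $\theta'$ of unramified characters,
and Kummer classes $t_1,\dots,t_c$ whose values are independent in $\Delta/\ell$. Here $c=0$ if $\mu_\ell\not\subset E$.
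Extend $t_1,\dots,t_c$ to a basis as in \eqref{hens}, and expand $\alpha$.
After subtracting classes $(\theta_i,b_i)$, we may assume that $\alpha$ does not involve $t_1,\dots,t_c$.

Suppose some $(t_i,t_j)$ occurs in $\alpha$. After replacing $t_j$ by a power we have
\[\alpha=(t_i,t_j)+(t_i,y)+(z,t_j)+\alpha'=(t_iz,t_jy)+\alpha'-(z,y),\]
where $y,z,\alpha'$ involve neither $t_i$ nor $t_j$. Replace $t_i,t_j$ by $t_iz,t_jy$, and repeat with $\alpha'-(z,y)$.
After splitting off $b$ symbols in this way, we are left with $\beta+\sum_j(\psi_j,t_j)$, where $\beta$ and the $\psi_j$ are unramified and $t_j$ runs over
the unused basis elements. By a linear change of these $t_j$, and by subtracting further classes $(\theta_i,b_i)$,
we arrange that the $\psi_j$ that occur, say $a$ of them, are independent modulo $\theta'$.

The field $L=E(\theta_1,\dots,\theta_m)$ has residue field $\kappa(\theta')$, and the values of the $t_j$ with $j>c$ remain independent modulo $\ell$ in its value group.
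By (\ref{hens}c),
\[\ind(\alpha_L)=\ell^{a+b}\ind(\beta_{\kappa(\theta',\psi)}).\]
Property $(\mathrm D_\ell)$ for $\kappa$ now expresses $\beta$ as a sum of classes $(\theta_i',u_i)$, classes $(\psi_j,u_j')$,
and $r-a-b$ other cyclic classes. Combining each $(\psi_j,u_j')$ with $(\psi_j,t_j)$ gives a solution of \eqref{main}.
\end{proof}

\begin{Theorem}\label{dec}
Assume \eqref{setup}. Then $F$ has property $(\mathrm D_\ell)$.
\end{Theorem}

\begin{proof}
We use induction on $d$. If $d=0$ then $F$ is a global function field. Every class in ${}_\ell\!\Br(F)$ is cyclic, which settles the case $r\geq1$.
If $r=0$, then at each place either $\alpha$ vanishes, or some $\theta_i$ is nonzero and so splits $\alpha$. Now apply Lemma~\ref{global}.

Suppose $d>0$. Every $F_x$ has property $(\mathrm D_\ell)$ by Lemma~\ref{lift}: if $x$ is a vertex, then $\kappa_x$ has the property by induction,
and otherwise the residue field of $w_x$ has trivial Brauer group.
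The hypothesis on the index persists over $F_x$, so \eqref{main} has a solution over every $F_x$.
At edge points the solutions are connected by Lemma~\ref{chain}. By Theorem~\ref{hasse} there is a solution over $F$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $D$ have period $\ell$ and degree $\ell^r$. The field $K$ is the directed union of its relatively algebraically closed subfields of
finite transcendence degree over the prime field, and these satisfy \eqref{setup}.
The algebra $D$ descends, with the same period, to a function field in one variable over one of them. So we may assume \eqref{setup}.
By Theorem~\ref{dec} with $m=0$, $D$ is Brauer equivalent to a tensor product of $r$ cyclic algebras of degree $\ell$.
The two algebras have the same degree, so they are isomorphic.
\end{proof}

\begin{Remark}
The case $r=0$ of Theorem~\ref{dec} says that a class of period $\ell$ that is split by an elementary abelian $\ell$-extension of $F$
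is a sum of classes split by its cyclic subextensions. The examples of \cite{ART79} and \cite{Tig87} come from fields for which this fails.
\end{Remark}

\section{Common Slots}\label{slots}

\begin{Definition}
Assume \eqref{setup}. A tuple $f$ in $F^\times\!/n$ {\it covers} a subset $A\subset F^\times$ {\it at} a valuation $w$ if
\[w(A)\subset\textstyle\sum_i\Z\,w(f_i)+n\,w(F^\times).\]
It {\it covers} $A$ if it does so at every $w\in\cV$.
\end{Definition}

\begin{Proposition}\label{cover}
Assume \eqref{setup}, with $n$ a power of $\ell$. Every finite set $A\subset F^\times$ is covered by a tuple $(f_0,\dots,f_d)$.
\end{Proposition}

\begin{proof}
If $d=0$, choose $f_0$ with a simple zero at every zero and pole of the elements of $A$. Suppose $d>0$, and use induction.
Let $\cP_x$ be the set of $(d+1)$-tuples in $F_x^\times\!/n$ that cover $A$ at all $w\in\pi^{-1}(x)$.
We verify the hypotheses of Proposition~\ref{glue}.

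\smallskip
\noindent{\bf I.}
If $x$ is not a vertex, the value group of $w_x$ is generated modulo $n$ by $d+1$ elements, so $\cP_x\neq\varnothing$.
If $x$ is a vertex, choose $d-d_1$ elements $t_j$ whose values generate $\Delta_x/n$.
Modulo $n$-th powers, each element of $A$ is an $x$-unit times a monomial in the $t_j$.
By induction the residues of these units are covered by $d_1+1$ elements of $\kappa_x$. Their lifts, together with the $t_j$, form an element of $\cP_x$.

Every $f\in\cP_x$ is admissible as a constant path. For let $f$ be defined over a chart $(F',W)$.
The set of valuations of $F'$ at which $f$ covers $A$ is open, since covering $a$ at $w$ means that some element $ah^n\prod_if_i^{e_i}$ is a $w$-unit.
The complement of this set has closed image under the map $\pi$ for $F'$, and we shrink $W$ so that its section avoids that image.

\smallskip
\noindent{\bf II.}
Let $x$ be an edge point, and let $Q$ be the cardinality of the residue field of $w_x$. Modulo $n$-th powers, every $w_x$-unit lies in $\mu_{Q-1}\subset F_x$.
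Suppose $f\in\cP_x$ has $f_0=u_0t^c$, with $t\in F_x^\times$ and $u_0\in\mu_{Q-1}$.
We claim that an admissible path joins $f$ to any tuple
\begin{equation}\label{move}
(u_0't^{c'},\ u_1't^{e_1}f_1,\ \dots,\ u_d't^{e_d}f_d),
\end{equation}
where the $u_i'$ are units, $e_i\in\Z$, and $c'$ is prime to $\ell$. Put
\[g=u_0T^c(1-T^{Q-1})\big(1+uT^j(1-T^{Q-1})\big),\qquad \phi_i=(1-u_iT)(1-T)^{e_i-1},\]
with $j\geq1$ and $u,u_i\in\mu_{Q-1}$. At $T=\infty$ the leading terms are $u_0uT^{c+j+2(Q-1)}$ and $u_i(-T)^{e_i}$.
So for suitable $u$ and $u_i$, and $c+j+2(Q-1)\equiv c'\pmod n$, the substitution $T=s^nt$ in
\[(g,\ \phi_1f_1,\ \dots,\ \phi_df_d)\]
gives a path $\gamma$ from $f$ to \eqref{move}.

Choose a chart $(F',W)$ over which these data are defined, and on which $f_y\in\cP_y$ for all $y$.
To prove that $\gamma$ is admissible, it suffices to show that $\gamma(h)$ covers $\{f_0,\dots,f_d\}$ at every valuation $w$ of $F'$ extending $v$.
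Put $\tau=h^nt$. If $w(\tau)>0$, the entries of $\gamma(h)$ and $f$ have the same values modulo $n$.
If $w(\tau)<0$, then $w(g(\tau))\equiv c'w(t)$ and $w(\phi_i(\tau))\equiv e_iw(t)$, so $\gamma(h)$ covers $t$, and hence every $f_i$.
If $w(\tau)=0$, then $w(f_0)\equiv0$, and it is enough that each $w(\phi_i(\tau))$ be a multiple of $w(g(\tau))$.
When $1-\tau^{Q-1}$ is a unit, so are the $\phi_i(\tau)$.
Otherwise exactly one of the elements $1-\zeta\tau$, $\zeta\in\mu_{Q-1}$, is a nonunit, and its value is $w(g(\tau))$.
This proves the claim.

The group $\mathrm{GL}_{d+1}(\Z/n)$ acts on tuples, and preserves $\cP_x$ and admissibility.
Call a tuple {\it full} if its values generate the value group of $w_x$ modulo $n$.
By Smith normal form, any $f\in\cP_x$ has a translate of the form $(u_it_i^{c_i})_i$, with $(t_i)_i$ full.
Applying the claim to each coordinate in turn joins this translate to $(t_i)_i$. Hence $f$ is joined to a full tuple.
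Any two full tuples differ by an element of $\mathrm{GL}_{d+1}(\Z/n)$ and by unit factors.
Since that group is generated by elementary and diagonal matrices, they are joined by applications of the claim
in which $t$ is an entry of the tuple and $c=1$.
\end{proof}

\begin{Proposition}\label{ideal}
Assume \eqref{setup}, with $n$ a power of $\ell$ and $\mu_n\subset K$. Let $q\geq2$, and suppose $q=2$ or $-1\in K^{\times n}$.
If $(f_1,\dots,f_r)$ covers $\{a_1,\dots,a_q\}$, then \eqref{lin} has a solution over $F$ for $\xi=(a_1)\cup\cdots\cup(a_q)$.
\end{Proposition}

\begin{proof}
Over any extension of $F$, let $B\subset\H^1$ be the subgroup generated by the $(f_i)$.
By the hypothesis on $q$, solvability of \eqref{lin} means that $\xi$ lies in the subgroup $\H^1\cdot B^{q-1}$.

Let $E$ be a henselization of $F$ at a valuation at which $f$ covers the $a_j$.
In $\H^1(E)$ we have $(a_j)\in(b_j)+B$ for units $b_j$.
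Expanding the product shows that \eqref{lin} is solvable over $E$ provided
\begin{equation}\label{units}
b_J\in\H^1(E)\cdot B^{|J|-1}\quad\text{for all $J\subset\{1,\dots,q\}$ with $|J|\geq2$.}
\end{equation}
If the residue field is algebraic over $\F_p$, these $b_J$ are zero.

We use induction on $d$. Suppose $d=0$. If $q\geq3$ then $\xi=0$. If $q=2$, then \eqref{lin} is solvable at every place by the above, and we apply Lemma~\ref{global}.

Suppose $d>0$. By the above, \eqref{lin} is solvable over $F_x$ if $x$ is not a vertex.
Let $x$ be a vertex. Since $f$ covers the $a_j$ at a refinement of $x$, it covers them at $x$, so we have $x$-units $b_j\in F_x$ as above.
For each $w\in\pi^{-1}(x)$ we have $w(b_j)=w(g)$ for some $g\in F_x^\times$ with $(g)\in B$, and $g$ is necessarily an $x$-unit.
Hence the finite group $B\cap\H^1(\kappa_x)$ covers the residues of the $b_j$ in the function field $\kappa_x/K_1$.
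Now \eqref{units} follows by induction.

Thus \eqref{lin} is solvable over every $F_x$. At edge points the solutions are connected by Lemma~\ref{linear}, and Theorem~\ref{hasse} completes the proof.
\end{proof}

\section{Cyclic Length and Brauer Dimension}\label{length}

To dispense with roots of unity we use a coflasque resolution, in the manner of \cite{CTS77}.

\begin{Lemma}\label{cores}
Assume \eqref{setup}, with $n$ a power of $\ell$. The group $\H^q(F,\mu_n^{\otimes(q-1)})$ is generated by the classes
\[\cor_{F'/F}\big(\zeta\cup(a_1)\cup\cdots\cup(a_q)\big),\]
where $F\subset F'\subset F(\mu_n)$, $\zeta\in\H^0(F',\mu_n^{\otimes-1})$, and $a_j\in F'^\times$.
\end{Lemma}

\begin{proof}
The extension $K(\mu_n)/K$ is unramified and the residue field is finite, so $G=\Gal(F(\mu_n)/F)$ is cyclic.
Let $P=\bigoplus\Z[G/H]$, summed over the pairs $(H,\zeta)$ with $H\leq G$ and $\zeta\in(\mu_n^{\otimes-1})^H$.
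The natural map $P\to\mu_n^{\otimes-1}$ is surjective on $H$-invariants for all $H$, so its kernel $N$ has $\H^1(H,N)=0$ for all $H$.
As $G$ is cyclic, $N$ is a direct summand of a permutation lattice, by the Endo-Miyata theorem \cite{EM75}, \cite[Proposition 2]{CTS77}.

Symbols lift to $\H^q(F',\Z_\ell(q))$, so the continuous cohomology group $\H^{q+1}(F',\Z_\ell(q))$ is torsion-free for every $F'$.
By Shapiro's lemma, so is $\H^{q+1}(F,N\otimes\Z_\ell(q))$. Therefore
$\H^q(F,P\otimes\Z_\ell(q))\to\H^q(F,\mu_n^{\otimes(q-1)})$ is surjective.
On the summand $(H,\zeta)$, with fixed field $F'$, this map is reduction modulo $n$ followed by $\eta\mapsto\cor_{F'/F}(\zeta\cup\eta)$.
The lemma follows, since $\H^q(F',\mu_n^{\otimes q})$ is generated by symbols.
\end{proof}

\begin{Theorem}\label{slotthm}
Assume \eqref{setup}. Let $q\geq2$, and suppose $q=2$ or $-1\in K^{\times n}$. For every finite subset of
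$\H^q(F,\mu_n^{\otimes(q-1)})$ there exist $f_0,\dots,f_d\in F^\times$ such that each class in the subset has the form
\[\sum_{I\subset\{0,\dots,d\},\ |I|=q-1}\chi_I\cup f_I,\qquad\chi_I\in\H^1(F,\Z/n).\]
\end{Theorem}

\begin{proof}
The primary components of an element of $F^\times\!/n$ can be chosen independently, so we may assume that $n$ is a power of $\ell$.
We may also assume that the given classes are generators as in Lemma~\ref{cores}.

Let $a\in F'^\times$ be an entry of one of them. Every valuation $w$ of $F'$ extending $v$ is unramified over $F$, so $w(a)=w(b)$ for some $b\in F^\times$.
This is an open condition on $w$, so by compactness finitely many $b$ serve for all $w$.
By Proposition~\ref{cover} there are $f_0,\dots,f_d\in F^\times$ that cover all of these $b$, for all of the entries $a$.
They then cover each entry $a$ in its field $F'$.

Consider one generator, with $\zeta:\mu_n\to\Z/n$ of order $n'$. Then $\zeta$ factors through $\mu_{n'}$, and $\mu_{n'}\subset F'$.
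Apply Proposition~\ref{ideal} to $F'/K(\mu_{n'})$, with $n'$ in place of $n$. It gives elements $c_I\in F'^\times$ with
\[\zeta\cup(a_1)\cup\cdots\cup(a_q)=\sum_I\zeta\cup(c_I)\cup f_I.\]
Since the $f_i$ lie in $F$, the projection formula gives the result, with $\chi_I=\cor_{F'/F}(\zeta\cup(c_I))$.
\end{proof}

\begin{proof}[Proof of Theorem C]
There are $\binom{d+1}{q-1}$ sets $I$ in Theorem~\ref{slotthm}. Each of them meets $\{0,\dots,d+2-q\}$,
so the given classes are split by the \'etale algebra obtained by adjoining $n$-th roots of $f_0,\dots,f_{d+2-q}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first statement is the case $q=2$ of Theorem~\ref{slotthm}. For the second we may assume that $n$ is a power of $\ell$.
Let $w\in\cV$ extend a Gauss valuation on a subfield $K(h)$. Its residue field $\kappa$ is a global function field, and its value group is
isomorphic to $\Z^d$, with a basis $w(t_1),\dots,w(t_d)$. Choose distinct places $P_0,\dots,P_d$ of $\kappa$ that split completely in $\kappa(\mu_n)$.

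There are characters $\chi_0,\dots,\chi_d\in\H^1(F,\Z/n)$, unramified at $w$, such that the residual character of $\chi_i$ is unramified of order $n$ at $P_i$
and trivial at the other $P_j$. Indeed, the composites of $w$ with the $P_j$ split completely in $F'=F(\mu_n)$.
So we can take $\chi_i=\cor_{F'/F}(a_i)$, where $a_i$ is a unit at the extensions of $w$ to $F'$, and its residues are chosen by weak approximation to
give an unramified character of order $n$ at one place above $P_i$, and the trivial character at all other places above $P_0,\dots,P_d$.

Let $t_0\in F$ be a $w$-unit whose residue is a uniformizer at $P_0$, and put $\alpha=\sum_{i=0}^d(\chi_i,t_i)$.
The field $\kappa(\chi_1,\dots,\chi_d)$ has degree $n^d$. Since $P_0$ splits completely in it, $(\chi_0,t_0)$ has index $n$ over this field.
By (\ref{hens}c), $\alpha$ has index $n^{d+1}$ over the henselization at $w$, and hence over $F$.
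\end{proof}

\begin{Remark}
If $K=k((t_1))\cdots((t_d))$ with $k$ finite, then $[F:F^p]=p^{d+1}$. By Albert's theorem \cite[Chapter VII]{Alb39},
every $p$-primary class is a sum of $d+1$ cyclic classes whose second entries form a fixed $p$-basis.
For these fields, therefore, Theorem~B shows that the cyclic length of the entire Brauer group is $d+1$.
\end{Remark}

\end{document}
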